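\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,bbm}
\usepackage[a4paper, margin=1.2in]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\one}{\mathbbm1}
\newcommand{\On}{\mathrm{Ord}}
\newcommand{\rnk}{\mathsf{rnk}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GB}{\mathsf{GB}}
\newcommand{\GBC}{\mathsf{GBC}}
\newcommand{\KM}{\mathsf{KM}}
\newcommand{\down}{\downarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
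\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}
\numberwithin{equation}{section}

\begin{document}

\title{Separation characterizes pretameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is known that, given a set-like global wellorder, a class forcing which satisfies the forcing theorem is pretame if and only if it preserves Separation. We show that neither the wellorder nor the forcing theorem is needed. Over every countable transitive model of $\ZF$, and more generally of $\GB^-$ with a hierarchy, each class generic extension that satisfies Separation also satisfies Replacement. We remove the same hypotheses from the characterization of pretameness by dense embeddings, and we remove Kelley-Morse set theory from its characterization by nice names. This answers questions of Holy, Krapf and Schlicht. The hierarchy cannot be omitted: over a suitable model of $\ZFC^-$, one non-pretame forcing preserves all the axioms, and another preserves Separation but not Replacement.
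\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the hypotheses under which pretameness can be recognized from the behaviour of generic extensions. Holy, Krapf and Schlicht \cite{HKS} characterized pretameness in terms of Separation, dense embeddings, nice names and the forcing theorem. All of their equivalences assume a set-like wellorder of the ground model, several include the forcing theorem as an additional clause, and one is proved only in Kelley-Morse set theory $\KM$. They asked whether these assumptions can be dropped. We answer this in the theorems at the end of this section, after fixing the setting, which is that of \cite{HKS}.

\medskip

Throughout, $\MM=\langle M,\C\rangle$ is a countable transitive model of $\GB^-$, with sets $M$ and classes $\C$. Here $\GB^-$ is G\"odel-Bernays set theory without power set and without any form of choice. It includes Separation and Collection with class parameters, and first-order class comprehension. The theory $\GBC^-$ adds a set-like wellorder of the universe. We write $\On$ for $\On^M$ and $\rnk$ for the usual rank. A sequence of classes belongs to $\C$ if the class coding it does.

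\begin{definition}
A \emph{hierarchy} for $\MM$ is a continuous $\subseteq$-increasing sequence $\langle C_\alpha\mid\alpha\in\On\rangle\in\C$ of elements of $M$, with $C_0=\emptyset$, whose union is $M$.
\end{definition}

Passing to transitive closures, we may take each $C_\alpha$ to be transitive. By Collection, every element of $M$ is a subset of some $C_\alpha$. Models of $\GBC^-$ have a hierarchy, and so does every model of $\ZF$ with its definable classes.

A \emph{notion of class forcing} is a separative partial order $\PP\in\C$ with a greatest element $\one$. A filter $G$ is \emph{generic} if it meets all dense classes in $\C$. The extension $\MM[G]=\langle M[G],\C[G]\rangle$ consists of the values of the names in $M$ and of the names in $\C$. Axiom schemes in $\MM[G]$ allow parameters from $\C[G]$, and $\PP$ \emph{preserves} an axiom if it holds in all generic extensions. For $U\subseteq\PP$, let $U^\down$ be the class of conditions below some element of $U$, and let $U^\perp$ be the class of conditions incompatible with all elements of $U$. If $U\in\C$, then a generic filter meets exactly one of $U$ and $U^\perp$.

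\begin{definition}
$\PP$ is \emph{pretame} if for all $p\in\PP$, $I\in M$ and sequences $\langle D_i\mid i\in I\rangle\in\C$ of dense classes, there are $q\le p$ and $\langle d_i\mid i\in I\rangle\in M$ with each $d_i\subseteq D_i$ predense below $q$.
\end{definition}

As usual, $p$ forces a statement if it holds in $\MM[G]$ for all generic $G\ni p$. We say that $\PP$ satisfies the \emph{forcing theorem} if, for each first-order formula with class names as parameters, the forcing relation is in $\C$ and every true instance is forced by a condition in the generic filter. A \emph{Boolean $M$-completion} of $\PP$ is a Boolean algebra in $\C$ that has suprema for all its subsets in $M$, together with a dense embedding of $\PP$ in $\C$. We will use the following known results.

\begin{fact}\label{fact}
Let $\PP$ be a notion of class forcing for $\MM$.
\begin{enumerate}
\item \textup{(Stanley \cite{Stanley}; see \cite[Theorem 2.4]{HKS})} If $\PP$ is pretame, it satisfies the forcing theorem.
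\item \cite[Theorem 4.3]{HKLNS} If the forcing relation for $v_0=v_1$ is in $\C$, then $\PP$ satisfies the forcing theorem.
\item \cite[Lemma 5.2]{HKLNS} If $\PP$ satisfies the forcing theorem, then $\C$ contains the forcing relation for the class of all sentences built from the statements $\check p\in\dot G$ by negation and by set-indexed conjunctions and disjunctions.
\item \cite[Theorem 5.5]{HKLNS} If $\MM$ has a hierarchy, then $\PP$ satisfies the forcing theorem if and only if it has a Boolean $M$-completion.
\end{enumerate}
\end{fact}

A \emph{dense extension} of $\PP$ is a notion of class forcing $\QQ$ that has $\PP$ as a dense suborder. We say that $\PP$ \emph{densely} has a property if all its dense extensions do. A generic $G\subseteq\PP$ generates a generic filter on $\QQ$, always denoted by $H$. Then $G=H\cap\PP$, and all $\QQ$-generic filters arise in this way.

We obtain dense extensions by \emph{adding suprema}, as in \cite[Section 1]{HKS}. Given $I\in M$ and a sequence $\langle A_i\mid i\in I\rangle\in\C$ of nonempty subclasses of $\PP$, there is a dense extension $\QQ=\PP\cup\{q_i\mid i\in I\}$, with $\langle q_i\mid i\in I\rangle\in M$, such that $p\in\PP$ is below $q_i$ if and only if $A_i$ is predense below $p$. Hence $q_i\in H$ if and only if $G$ meets $A_i$. This needs no choice. If some $A_i$ are empty, we omit the corresponding $q_i$.

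A name is \emph{flat} if all its elements have the form $\langle\check x,p\rangle$. A \emph{nice name} is a name in $M$ of the form $\bigcup_{\beta<\gamma}\{\check\beta\}\times A_\beta$, where the $A_\beta$ are antichains. A forcing is \emph{nice} if every set of ordinals in any of its generic extensions has a nice name.

\subsection*{Results}

The following theorem strengthens \cite[Theorem 1.12]{HKS}.

\begin{theorem}\label{main}
Suppose that $\MM\models\GB^-$ has a hierarchy, and let $\PP$ be a notion of class forcing for $\MM$. Each of the following is equivalent to the pretameness of $\PP$.
\begin{enumerate}
\item $\PP$ preserves $\GB^-$/Collection/Replacement.
\item $\PP$ preserves Separation.
\item $\PP$ adds no cofinal/surjective class function from a set in $M$ to $\On$.
\item $M[H]=M[G]$ for every dense extension of $\PP$ and every generic $G$.
\item $\PP$ densely has the property that, in every generic extension, each set which is contained in an element of $M$ has a flat name in $M$.
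\end{enumerate}
If $\MM\models\GBC^-$, we may add:
\begin{enumerate}[resume]
\item $\PP$ is densely nice.
\end{enumerate}
If some notion of class forcing for $\MM$ fails to satisfy the forcing theorem, we may add:
\begin{enumerate}[start=7]
\item $\PP$ densely satisfies the forcing theorem.
\item $\PP$ densely has a Boolean $M$-completion.
\end{enumerate}
\end{theorem}

The equivalence with (1) is due to Stanley (\cite{Stanley}; see also \cite{Friedman} and \cite[Theorem 3.1]{HKS}). In \cite{HKS}, items (2)--(4) are treated over $\GBC^-$ for forcings that satisfy the forcing theorem, and (6) is treated over $\KM$. Item (4) is the \emph{extension maximality principle}. Thus (2) and (6) answer Questions 7.1 and 7.4 of \cite{HKS}, and (4) answers Question 7.2 for models with a hierarchy. Items (7) and (8) are treated in \cite{HKS} over models of $\GBC^-$ without a truth predicate. Our hypothesis for them is weaker, and it is optimal, since without it they hold for every $\PP$. Over $\GBC$, this improvement is in essence contained in the final remarks of \cite{GHHSW}. What is new about (7) and (8) is that no choice or power set is required.

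The first six equivalences hold for one generic filter at a time.

\begin{definition}
Let $I\in M$. A generic filter $G$ is \emph{$I$-bounded} if for every sequence $\langle D_i\mid i\in I\rangle\in\C$ of dense classes there is $d\in M$ with $G\cap D_i\cap d\neq\emptyset$ for all $i\in I$. It is \emph{bounded} if it is $I$-bounded for all $I\in M$.
\end{definition}

\begin{theorem}\label{local}
Suppose that $\MM$ has a hierarchy and that $G$ is generic for a notion of class forcing. If $G$ is bounded, then $\MM[G]\models\GB^-$. Otherwise Separation, Replacement and Collection all fail in $\MM[G]$.
\end{theorem}

The failing instance of Separation is definable from $M$, $G$ and a class in $\C$. So if $M\models\ZF$ and $\PP$ is definable, then Separation implies Replacement in $\langle M[G],\in,M,G\rangle$.

The remaining hypothesis cannot be removed. Together with Theorem \ref{main}, the next result addresses \cite[Question 7.3]{HKS}. It also settles the first part of \cite[Question 10.1]{HKLNS}, which asks for a forcing that preserves Separation but not Replacement: there is none if the ground model has a hierarchy, but there can be one otherwise.

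\begin{theorem}\label{counter}
If $\ZFC$ has a countable transitive model, then there is a countable transitive $\MM\models\GB^-$, in which every set is wellorderable and no class is a truth predicate for $M$, such that:
\begin{enumerate}[label={\upshape(\alph*)}]
\item Some non-pretame forcing has properties \textup{(1)--(7)} of Theorem \ref{main}.
\item Some forcing satisfies the forcing theorem and preserves Separation, but Replacement fails in all its generic extensions.
\end{enumerate}
\end{theorem}

To refute Separation, one has to diagonalize against all set names, and without the forcing theorem the ground model cannot tell how these are evaluated. The main new step is Lemma \ref{decode}. It shows that, on an index set of least rank for which boundedness fails, names for suitably coded subsets can nevertheless be evaluated.

\section{Bounded generic filters}\label{sec:bounded}

In this section we isolate the part of the forcing relation that is always available. No hierarchy is needed. Fix a notion of class forcing $\PP$ and a generic filter $G$.

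\begin{lemma}\label{basic}
Let $I\in M$, and let $\langle U_i\mid i\in I\rangle\in\C$ be a sequence of subclasses of $\PP$.
\begin{enumerate}
\item If $G$ is $I$-bounded, there is $d\in M$ such that $G$ meets $U_i\cap d$ whenever it meets $U_i$.
\item If $G$ meets every $U_i$, there is $q\in G$ below which every $U_i$ is predense.
\item The sets $J$ for which $G$ is $J$-bounded include the finite sets, and are closed under subsets, finite unions and images under functions in $M$.
\item $\PP$ is pretame if and only if all its generic filters are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply boundedness to the dense classes $U_i^\down\cup U_i^\perp$ to obtain a set $d_0$. By Collection, there is $d$ such that, for all $i$, each element of $d_0\cap U_i^\down$ is below an element of $U_i\cap d$. For (2), note that $G$ misses $U=\bigcup_iU_i^\perp$, and take $q\in G\cap U^\perp$. Statement (3) is immediate.

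For (4), let dense classes $\langle D_i\mid i\in I\rangle$ be given. If $\PP$ is pretame, every generic filter contains some $q$ below which there are predense sets $d_i\subseteq D_i$ with $\langle d_i\mid i\in I\rangle\in M$. Then $d=\bigcup_id_i$ witnesses boundedness. Conversely, given $p$, take a generic filter containing $p$ and a set $d$ witnessing its boundedness, and apply (2) to the sets $D_i\cap d$.
\end{proof}

\begin{definition}
A sequence $\langle U_x\mid x\in M\rangle\in\C$ of subclasses of $\PP$ \emph{represents} $\{x\mid G\cap U_x\neq\emptyset\}$. Let $\C_G$ be the collection of all subsets of $M$ that are represented by some such sequence.
\end{definition}

\begin{lemma}\label{closure}
We have $\C\cup\{G\}\subseteq\C_G\subseteq\C[G]$, and $\C_G$ contains everything that is first-order definable over $\langle M,\in\rangle$ from finitely many of its members. If $G$ is $I$-bounded, every $X\subseteq I$ in $\C_G$ is represented by a sequence $\langle u_i\mid i\in I\rangle\in M$, and so has a flat name in $M$.
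\end{lemma}

\begin{proof}
Classes in $\C$ are represented using $U_x\in\{\emptyset,\PP\}$, and $G$ is represented using $U_p=\{p\}$. A represented class has the name $\{\langle\check x,q\rangle\mid q\in U_x\}$. Complements, intersections and projections are represented by $U_x^\perp$, by $U_x^\down\cap V_x^\down$ and by $\bigcup_yU_{\langle x,y\rangle}$ respectively. Preimages under functions in $\C$ are represented by reindexing. The last assertion follows from Lemma \ref{basic}(1).
\end{proof}

\emph{Positive sentences} are built in $M$ from atoms $[x]$, for $x\in M$, by set-indexed disjunctions and conjunctions. For $X\subseteq M$, we write $X\models\varphi$ if $\varphi$ is true when $[x]$ is read as $x\in X$. We call $\varphi$ \emph{$G$-small} if $G$ is $J$-bounded for the index set $J$ of every \emph{conjunction} occurring in $\varphi$. There is no restriction on disjunctions. The next proof adapts the witnessed forcing relation from the proof of Stanley's theorem in \cite[Theorem 2.4]{HKS}.

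\begin{lemma}\label{witness}
For every $X\in\C_G$ there is $T\in\C_G$ such that, for all $G$-small positive sentences $\varphi$, we have $\varphi\in T$ if and only if $X\models\varphi$.
\end{lemma}

\begin{proof}
Let $\langle U_x\mid x\in M\rangle$ represent $X$. A \emph{witness} is a set $w\in M$ of pairs $\langle q,\varphi\rangle$, with $q\in\PP$ and $\varphi$ a positive sentence, each of which satisfies the following.
\begin{itemize}
\item If $\varphi=[x]$, then $q\in U_x$.
\item If $\varphi=\bigvee_{j\in J}\varphi_j$, then $\langle q,\varphi_j\rangle\in w$ for some $j\in J$.
\item If $\varphi=\bigwedge_{j\in J}\varphi_j$, then $\{r\mid\langle r,\varphi_j\rangle\in w\}$ is predense below $q$ for every $j\in J$.
\end{itemize}
The union of a set of witnesses is a witness. Let $W_\varphi$ be the class of $q$ such that $\langle q,\varphi\rangle$ belongs to some witness. The sequence of these classes is in $\C$. Let $T$ be the class it represents.

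Induction on $\varphi$ shows that $\varphi\in T$ implies $X\models\varphi$. We prove the converse for $G$-small $\varphi$, again by induction. Atoms and disjunctions are clear. Suppose that $X\models\varphi=\bigwedge_{j\in J}\varphi_j$, so that $G$ meets every $W_{\varphi_j}$. By Lemma \ref{basic}(1) and (2), there are $d\in M$ and $q\in G$ such that every $W_{\varphi_j}\cap d$ is predense below $q$. By Collection, a single witness $w$ contains all pairs $\langle r,\varphi_j\rangle$ with $j\in J$ and $r\in W_{\varphi_j}\cap d$. Then $w\cup\{\langle q,\varphi\rangle\}$ is a witness, so $\varphi\in T$.
\end{proof}

In applications, $X$ is the disjoint union of finitely many classes from $\C_G$. We then label atoms by what they express, as in $[s\in G]$ or $[s\notin G]$.

\begin{lemma}\label{preserve}
Suppose that $G$ is bounded. For every first-order formula $\psi$ with class parameters from $\C[G]$, the class $\{\vec\sigma\mid\MM[G]\models\psi(\vec\sigma^G)\}$ is in $\C_G$. Moreover, $\MM[G]\models\GB^-$.
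\end{lemma}

\begin{proof}
Define $\chi_{\sigma,\tau}$ recursively as the conjunction of
\[
\bigwedge_{\langle\mu,s\rangle\in\sigma}\Bigl([s\notin G]\vee\bigvee_{\langle\nu,t\rangle\in\tau}([t\in G]\wedge\chi_{\mu,\nu})\Bigr)
\]
and the same expression with $\sigma$ and $\tau$ exchanged. This sentence expresses $\sigma^G=\tau^G$, and it is $G$-small. So equality of values is in $\C_G$ by Lemma \ref{witness}. For a set or class name $\Gamma$, we have $\sigma^G\in\Gamma^G$ if and only if $\sigma^G=\nu^G$ for some $\langle\nu,t\rangle\in\Gamma$ with $t\in G$. The first assertion now follows from Lemma \ref{closure}.

If $\langle U_\sigma\rangle$ represents $\{\sigma\mid\psi(\sigma^G)\}$, then $\{\langle\sigma,q\rangle\mid q\in U_\sigma\}$ names the class defined by $\psi$. This gives comprehension. For Separation, represent $\{\rho\in\dom\tau\mid\rho^G\in\tau^G\wedge\psi(\rho^G)\}$ by $\langle u_\rho\mid\rho\in\dom\tau\rangle\in M$. Then $\{\langle\rho,q\rangle\mid q\in u_\rho\}\in M$ names $\{x\in\tau^G\mid\psi(x)\}$.

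For Collection, let $\langle U_{\rho,\mu}\rangle$ represent $\{\langle\rho,\mu\rangle\mid\psi(\rho^G,\mu^G)\}$. Apply Lemma \ref{basic}(1) to the classes $U_\rho=\bigcup_\mu U_{\rho,\mu}$, for $\rho\in\dom\tau$, to obtain $d$. Collection in $\MM$ gives a set $b$ of names with $U_\rho\cap d\subseteq\bigcup_{\mu\in b}U_{\rho,\mu}$ for all $\rho\in\dom\tau$. Then $(b\times\{\one\})^G$ contains a $\psi$-witness for each element of $\tau^G$ that has one. Union follows from Separation as for set forcing, and the other axioms are immediate.
\end{proof}

\section{Preservation of axioms}\label{sec:axioms}

From here to the end of Section \ref{sec:ft}, fix a hierarchy $\langle C_\alpha\mid\alpha\in\On\rangle$ of transitive sets. We begin with a substitute for the recursions along a global wellorder in \cite[Lemmas 2.7 and 3.2]{HKS}.

Call $Y\subseteq\On^2$ \emph{large} if it contains pairs whose smaller coordinate is arbitrarily large. We identify a class of ordinals with the corresponding part of the diagonal, so that for such classes large means unbounded.

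\begin{lemma}\label{colour}
For every sequence $\langle Y_x\mid x\in M\rangle\in\C$ of subclasses of $\On^2$, there is $e\colon\On\to\On$ in $\C$ such that $Y_x\cap(e^{-1}\{\nu\})^2$ is large whenever $Y_x$ is large and $\nu\in\On$.
\end{lemma}

We say that such an $e$ \emph{colours} the classes $Y_x$.

\begin{proof}
Define a continuous increasing sequence of ordinals as follows. Let $\theta_0=0$, and let $\theta_{\xi+1}$ be the least $\theta>\theta_\xi$ such that every large $Y_x$ with $x\in C_\xi$ meets $[\theta_\xi,\theta)^2$. It exists by Replacement. Using G\"odel pairing, fix $k\colon\On\to\On$ in $\C$ that takes each value unboundedly often. Let $e$ have constant value $k(\xi)$ on $[\theta_\xi,\theta_{\xi+1})$.
\end{proof}

Given $I\in M$ and a sequence $\langle D_i\mid i\in I\rangle\in\C$ of dense classes, let
\[
B_{i,\gamma}=(D_i\cap C_{\gamma+1})^\down\cap(D_i\cap C_\gamma)^\perp,\qquad
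Y_{p,i}=\{\gamma\mid\exists q\le p\ \ q\in B_{i,\gamma}\}.
\]
The classes $B_{i,\gamma}$ are closed downwards. For each $i$, a generic $G$ meets $B_{i,\gamma}$ for exactly one $\gamma$, which we call $F^G(i)$. Thus $F^G\in\C_G$. The sequence $\langle D_i\mid i\in I\rangle$ witnesses that $G$ is not $I$-bounded if and only if $F^G$ is cofinal in $\On$. Since $F^G(i)\in Y_{p,i}$ for all $p\in G$, Replacement in $\MM$ yields:
\begin{equation}\label{unb}
\text{If $F^G$ is cofinal and $p\in G$, then $Y_{p,i}$ is unbounded for some $i\in I$.}
\end{equation}

\begin{lemma}\label{surj}
If $e$ colours the classes $Y_{p,i}$, then $e\circ F^G\colon I\to\On$ is surjective for every generic $G$ such that $F^G$ is cofinal.
\end{lemma}

\begin{proof}
Given $\nu$, let $E=\bigcup\{B_{i,\gamma}\mid i\in I,\ e(\gamma)=\nu\}$. By \eqref{unb}, every $p\in G$ has an extension in $E$. So $G$ misses $E^\perp$, and therefore meets $E$.
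\end{proof}

\begin{lemma}\label{diag}
Suppose that $G$ is not $I$-bounded, and let $U\in\C_G$. There is $X\subseteq I$ in $\C_G$ that differs from $\{i\in I\mid\langle x,i\rangle\in U\}$ for every $x\in M$.
\end{lemma}

\begin{proof}
Choose the dense classes $D_i$ so that $F^G$ is cofinal. Let $\langle U_{x,i}\rangle$ represent $U$, and put $U^0_{x,i}=U_{x,i}^\perp$ and $U^1_{x,i}=U_{x,i}^\down$. Let $e$ colour the classes
\[
Y^\epsilon_{p,x,i}=\{\gamma\mid\exists q\le p\ \ q\in B_{i,\gamma}\cap U^\epsilon_{x,i}\}\qquad(\epsilon<2),
\]
and let $X=\{i\in I\mid e(F^G(i))=0\}$. Fix $x\in M$, and consider
\[
E=\bigcup\{B_{i,\gamma}\cap U^\epsilon_{x,i}\mid i\in I,\ \epsilon<2,\ e(\gamma)=\epsilon\}.
\]
If $p\in G$, then by \eqref{unb} some $Y_{p,i}=Y^0_{p,x,i}\cup Y^1_{p,x,i}$ is unbounded. Hence some $Y^\epsilon_{p,x,i}$ is unbounded, and so contains an ordinal $\gamma$ with $e(\gamma)=\epsilon$. Thus $p$ has an extension in $E$. It follows that $G$ meets $E$, say in $B_{i,\gamma}\cap U^\epsilon_{x,i}$ with $e(\gamma)=\epsilon$. If $\epsilon=0$, then $i\in X$ and $\langle x,i\rangle\notin U$. If $\epsilon=1$, then $i\notin X$ and $\langle x,i\rangle\in U$.
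\end{proof}

We now come to the key lemma. The natural sentence expressing $\rho^G=x$ contains conjunctions indexed by the name $\rho$, whose size we cannot control. We therefore pass to codes that can be recognized using only conjunctions indexed by the code.

\begin{lemma}\label{decode}
Suppose that $G$ is not bounded. There are $I\in M$, an injection $c\in M$ with domain $I$, and $U\in\C_G$, such that $G$ is not $I$-bounded and, for every name $\tau\in M$ with $\tau^G\subseteq c[I]$ and every $i\in I$,
\[
c(i)\in\tau^G\iff\langle\tau,i\rangle\in U.
\]
\end{lemma}

\begin{proof}
Let $I$ have least rank $\alpha$ among the sets for which $G$ is not $I$-bounded. By Lemma \ref{basic}(3), $\alpha$ is infinite and we may assume that $I$ is transitive. Let $\lambda$ be the least limit ordinal with $\lambda\ge\alpha$. Every $\gamma<\lambda$ is the union of an ordinal below $\alpha$ and a finite set, so $G$ is $\gamma$-bounded.

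\begin{claim*}
The class $R=\{\langle\rho,\gamma\rangle\mid\gamma<\lambda\wedge\rnk(\rho^G)=\gamma\}$ is in $\C_G$.
\end{claim*}

\begin{proof}
Define recursively
\[
\varphi_{\rho,\gamma}=\bigwedge_{\delta<\gamma}\ \bigvee_{\langle\mu,s\rangle\in\rho}([s\in G]\wedge\varphi_{\mu,\delta}).
\]
This sentence expresses $\rnk(\rho^G)\ge\gamma$, and it is $G$-small if $\gamma<\lambda$. Now $\langle\rho,\gamma\rangle\in R$ if and only if $\gamma<\lambda$, $\varphi_{\rho,\gamma}$ is true and $\varphi_{\rho,\gamma+1}$ is false. Apply Lemmas \ref{witness} and \ref{closure}.
\end{proof}

Define a reflexive relation $\sqsubseteq$ on sets by the recursion
\[
x\sqsubseteq y\iff\rnk(x)=\rnk(y)\ \wedge\ \forall a\in x\ \exists b\in y\ \ a\sqsubseteq b.
\]
For $i\in I$, let $I_i=\{j\in I\mid\rnk(j)<\rnk(i)\}$, so that $i\subseteq I_i$. Define, by recursion on rank,
\[
c(i)=\{\{c(j)\}\mid j\in i\}\cup\{c(j)\mid j\in I_i\setminus i\}.
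\]
By induction, $\rnk(c(i))=2\cdot\rnk(i)$. Indeed, the first part has rank $\sup_{j\in i}2\cdot(\rnk(j)+1)=2\cdot\rnk(i)$, and the rank of the second part is no larger. In particular, the elements of the first part have odd rank, and those of the second part have even rank.

\begin{claim*}
If $i,i'\in I$ and $c(i)\sqsubseteq c(i')$, then $i=i'$. In particular, $c$ is injective.
\end{claim*}

\begin{proof}
We use induction on $\rnk(i)$. Since $i$ and $i'$ have the same rank, both are subsets of $I_i$. Let $j\in I_i$. If $j\in i$, then $\{c(j)\}\sqsubseteq b$ for some $b\in c(i')$. As $b$ has odd rank, $b=\{c(j')\}$ with $j'\in i'$. Then $c(j)\sqsubseteq c(j')$, so $j=j'\in i'$. If $j\notin i$, then $c(j)\sqsubseteq b$ for some $b\in c(i')$. As $b$ has even rank, $b=c(j')$ with $j'\notin i'$. So $j=j'\notin i'$.
\end{proof}

The set $K=\{c(i),\{c(i)\}\mid i\in I\}$ is transitive, and its elements have rank below $\lambda$. Each $x\in K$ is a singleton or an image of some $I_i$. Since $\rnk(I_i)\le\rnk(i)<\alpha$, the filter $G$ is $x$-bounded. Hence, for $x\in K$, the recursively defined sentences
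\[
\psi_{x,\rho}=[\langle\rho,\rnk(x)\rangle\in R]\wedge\bigwedge_{a\in x}\ \bigvee_{\langle\mu,s\rangle\in\rho}([s\in G]\wedge\psi_{a,\mu})
\]
are $G$-small, and $\psi_{x,\rho}$ expresses $x\sqsubseteq\rho^G$. By the first claim and Lemmas \ref{witness} and \ref{closure},
\[
U=\{\langle\tau,i\rangle\mid i\in I\wedge\exists\langle\rho,s\rangle\in\tau\ (s\in G\wedge c(i)\sqsubseteq\rho^G)\}\in\C_G.
\]
Suppose that $\tau^G\subseteq c[I]$. By the second claim, an element $y$ of $\tau^G$ satisfies $c(i)\sqsubseteq y$ exactly when $y=c(i)$. So $U$ is as required.
\end{proof}

\begin{theorem}\label{missing}
If $G$ is not bounded, there are $a\in M$ and $Z\subseteq a$ with $Z\in\C_G\setminus M[G]$.
\end{theorem}

\begin{proof}
Take $I$, $c$ and $U$ from Lemma \ref{decode}, and then $X$ from Lemma \ref{diag}. Let $a=c[I]$ and $Z=c[X]\in\C_G$. If $Z=\tau^G$ for a name $\tau\in M$, then $X=\{i\in I\mid\langle\tau,i\rangle\in U\}$, contrary to the choice of $X$.
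\end{proof}

\begin{proof}[Proof of Theorem \ref{local} and of Theorem \ref{main}\textup{(1)--(3)}]
If $G$ is bounded, then $\MM[G]\models\GB^-$ by Lemma \ref{preserve}, and so $\C[G]$ contains no cofinal function from a set to $\On$. If $G$ is not bounded, Separation fails by Theorem \ref{missing}. Moreover, $\C[G]$ contains a surjection from a set in $M$ onto $\On$ by Lemma \ref{surj}. Since every element of $M[G]$ has rank in $\On$, Replacement and Collection fail as well. Items (1)--(3) now follow from Lemma \ref{basic}(4).
\end{proof}

\section{The extension maximality principle}\label{sec:emp}

Once Theorem \ref{missing} is available, the argument of \cite[Theorem 5.3]{HKS} applies to arbitrary notions of class forcing. The following gives item (4) of Theorem \ref{main}.

\begin{theorem}\label{emp}
A generic $G\subseteq\PP$ is bounded if and only if $M[H]=M[G]$ for every dense extension $\QQ$ of $\PP$.
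\end{theorem}

\begin{proof}
Suppose that $G$ is bounded. Clearly $M[G]\subseteq M[H]$. Given a $\QQ$-name $\sigma\in M$, let $a$ be the set of conditions occurring hereditarily in $\sigma$. By Lemma \ref{closure}, $H\cap a$ is in $\C_G$ and is represented by some $\langle u_s\mid s\in a\rangle\in M$. For $\sigma$ and the names $\tau$ occurring hereditarily in it, recursively put
\[
\bar\tau=\{\langle\bar\mu,r\rangle\mid\exists s\ (\langle\mu,s\rangle\in\tau\wedge r\in u_s)\}.
\]
Then $\sigma^H=\bar\sigma^G\in M[G]$.

If $G$ is not bounded, take $Z\subseteq a$ from Theorem \ref{missing}, represented by $\langle U_x\mid x\in a\rangle$. Add a supremum $q_x$ for each nonempty $U_x$. The name $\{\langle\check x,q_x\rangle\mid x\in a,\ U_x\neq\emptyset\}$ shows that $Z\in M[H]\setminus M[G]$.
\end{proof}

\section{Nice names}\label{sec:nice}

We next prove items (5) and (6) of Theorem \ref{main}. As in \cite[Theorem 6.6]{HKS}, we add suprema in such a way that a Boolean combination of sets with flat names has no flat name. We use a relative complement, where \cite{HKS} uses an intersection.

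\begin{theorem}\label{nice}
A generic $G\subseteq\PP$ is bounded if and only if, for every dense extension $\QQ$, each element of $M[H]$ that is a subset of an element of $M$ has a flat $\QQ$-name in $M$. If $\MM\models\GBC^-$, this is also equivalent to every set of ordinals in every such $M[H]$ having a nice $\QQ$-name.
\end{theorem}

\begin{proof}
Suppose that $G$ is bounded, and let $x\in M[H]=M[G]$ with $x\subseteq a\in M$. Applying Lemma \ref{preserve} to check names gives $x\in\C_G$. So $x$ has a flat name in $M$ by Lemma \ref{closure}. Now assume that $\MM\models\GBC^-$ and that $a$ is an ordinal. Let $\langle U_\beta\mid\beta<a\rangle$ represent $x$. The set-like wellorder yields a sequence in $\C$ of antichains $A_\beta$ that are maximal in $U_\beta^\down$, and this sequence also represents $x$. Taking $d$ from Lemma \ref{basic}(1), we obtain the nice name $\bigcup_{\beta<a}\{\check\beta\}\times(A_\beta\cap d)$ for $x$.

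Suppose now that $G$ is not $I$-bounded. We may take $I$ to be transitive, and to be an ordinal if $\MM\models\GBC^-$. Choose dense classes $D_i$ so that $F^G$ is cofinal. For $p,r\in\PP$, $i,j\in I$ and $\delta\in\On$, let
\begin{align*}
Y_{p,r,i}&=\{\gamma\mid\exists q\le p,r\ \ q\in B_{i,\gamma}\},\\
Y'_{p,i,j}&=\{\langle\gamma,\delta\rangle\mid\exists q\le p\ \ q\in B_{i,\gamma}\cap B_{j,\delta}\},\\
Y''_{p,i,j,\delta}&=\{\gamma\mid\langle\gamma,\delta\rangle\in Y'_{p,i,j}\}.
\end{align*}
Let $e$ colour all these classes, and put $S=e^{-1}\{0\}$. Obtain $\QQ$ by adding a supremum $q_i$ for each nonempty class $A_i=\bigcup_{\gamma\in S}B_{i,\gamma}$. Let $\mu_i=\check i\cup\{\langle\check j,q_i\rangle\mid j\in I\}$, or $\mu_i=\check i$ if $A_i$ is empty. Since $i\subseteq I$, the value $\mu_i^H$ is $I$ if $F^G(i)\in S$, and is $i$ otherwise. Hence
\[
x=\{i\in I\mid F^G(i)\notin S\}\cup\{I\}=\{\mu_i^H\mid i\in I\}\cup\{I\}\in M[H].
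\]
If $I$ is an ordinal, $x$ is a set of ordinals. So it suffices to show that $x$ has no flat name in $M$.

Assume that $\nu$ is such a name, and let $N_i=\{s\mid\langle\check i,s\rangle\in\nu\}$. Let $E$ be the class of $q\in\PP$ such that, for some $i\in I$, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $q\in A_i$, and $q$ is below an element of $N_i$.
\item $q\in B_{i,\gamma}$ for some $\gamma\notin S$, and $q$ is incompatible with all elements of $N_i$.
\end{enumerate}
Since $\nu^H=x$, the filter $G$ misses $E$. Fix $p\in G\cap E^\perp$, and use \eqref{unb} to fix $i$ with $Y_{p,i}=Y_{p,p,i}$ unbounded.

\begin{claim*}
For each $s\in N_i$, the class $Z_s=\{\gamma\mid\exists q\le p,s\ \ q\in B_{i,\gamma}\}$ is bounded.
\end{claim*}

\begin{proof}
No extension of $p$ satisfies (a), so $Z_s\cap S=\emptyset$. If $s\in\PP$, then $Z_s=Y_{p,s,i}$, which must therefore be bounded. Otherwise $s=q_j$ for some $j$, and
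\[
Z_s=\bigcup_{\delta\in S}Y''_{p,i,j,\delta}.
\]
Each class in this union misses $S$, and so is bounded. Moreover, $Y'_{p,i,j}$ misses $S^2$, and so is not large. Take $\beta$ such that every pair in $Y'_{p,i,j}$ has a coordinate below $\beta$. Then $Z_s\subseteq\beta\cup\bigcup_{\delta\in S\cap\beta}Y''_{p,i,j,\delta}$, which is bounded by Replacement.
\end{proof}

As $N_i\in M$, the union of the $Z_s$ is bounded. Since $Y_{p,i}\setminus S$ is unbounded, it has an element $\gamma$ outside this union. Any $q\le p$ in $B_{i,\gamma}$ then satisfies (b), contradicting $p\in E^\perp$.
\end{proof}

\section{The forcing theorem}\label{sec:ft}

In this section we prove items (7) and (8) of Theorem \ref{main}. They are equivalent to each other by Fact \ref{fact}(4). If $G$ is bounded, then so is $H$ for any dense extension, by Collection. So pretameness implies (7) by Lemma \ref{basic}(4) and Fact \ref{fact}(1). It remains to show the following.

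\begin{theorem}\label{denseft}
If some non-pretame notion of class forcing densely satisfies the forcing theorem, then every notion of class forcing for $\MM$ satisfies the forcing theorem.
\end{theorem}

The proof of \cite[Theorem 2.9]{HKS} uses a generic surjection from a set onto $M$. We only have a surjection onto $\On$. This suffices to carry out recursions on classes of ordinals, and we then recover forcing relations by reflection.

\begin{lemma}\label{recursion}
Assume the hypothesis of Theorem \ref{denseft}. For every $A\subseteq\On^3$ in $\C$, the sequence $\langle Z_\xi\mid\xi\in\On\rangle$ of subclasses of $\On$ given by the following recursion is in $\C$:
\[
\gamma\in Z_\xi\iff\forall\eta<\xi\ \bigl[\gamma\in Z_\eta\wedge\forall\delta\in Z_\eta\,(\gamma<\delta\to\langle\eta,\gamma,\delta\rangle\in A)\bigr].
\]
\end{lemma}

\begin{proof}
Let $\PP$ be as in the hypothesis, and let $p$ and $\langle D_i\mid i\in I\rangle$ witness that it is not pretame. By Lemma \ref{basic}(2), $F^G$ is cofinal for every generic $G\ni p$. Fix $e$ as in Lemma \ref{surj}, so that $f=e\circ F^G$ is surjective for all such $G$. For $i,j,k\in I$, add suprema for the classes
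\[
\bigcup\{B_{i,\gamma}\cap B_{j,\delta}\mid e(\gamma)<e(\delta)\},\qquad
\bigcup\{B_{k,\beta}\cap B_{i,\gamma}\cap B_{j,\delta}\mid\langle e(\beta),e(\gamma),e(\delta)\rangle\in A\},
\]
and call the result $\QQ$. Let $u_{i,j}$ and $v_{k,i,j}$ be the sentences saying that the respective supremum is in the generic filter, or a false sentence if the class is empty. They express $f(i)<f(j)$ and $\langle f(k),f(i),f(j)\rangle\in A$. By recursion on $\xi$, define in $\MM$ the sentences
\begin{align*}
l_{\xi,k}&=\bigwedge_{\eta<\xi}\bigvee_{j\in I}(u_{j,k}\wedge l_{\eta,j})\ \wedge\ \bigwedge_{j\in I}\Bigl(u_{j,k}\to\bigvee_{\eta<\xi}l_{\eta,j}\Bigr),\\
z_{\xi,i}&=\bigwedge_{\eta<\xi}\Bigl(z_{\eta,i}\wedge\bigwedge_{j,k\in I}\bigl((u_{i,j}\wedge z_{\eta,j}\wedge l_{\eta,k})\to v_{k,i,j}\bigr)\Bigr).
\end{align*}
When $p\in G$, surjectivity of $f$ and induction on $\xi$ show that they express $f(k)=\xi$ and $f(i)\in Z_\xi$ respectively. Thus $\gamma\in Z_\xi$ if and only if $p\Vdash_\QQ\bigvee_{i\in I}(l_{\gamma,i}\wedge z_{\xi,i})$. Since $\QQ$ satisfies the forcing theorem, this relation is in $\C$ by Fact \ref{fact}(3).
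\end{proof}

\begin{proof}[Proof of Theorem \ref{denseft}]
Let $\Sb$ be any notion of class forcing. Consider the sentences in $M$ built from the atoms $\check s\in\dot G$, for $s\in\Sb$, by negation and set-indexed disjunction. We code them so that subsentences lie in the transitive closure of a sentence. The \emph{depth} of a sentence is its rank in the subsentence relation. Outside $\MM$, define a relation $\Vdash^*$ recursively as follows.
\begin{itemize}
\item $r\Vdash^*\check s\in\dot G$ if and only if $r\le s$.
\item $r\Vdash^*\bigvee_j\varphi_j$ if and only if $r\Vdash^*\varphi_j$ for some $j$.
\item $r\Vdash^*\neg\varphi$ if and only if there is no $r'\le r$ with $r'\Vdash^*\varphi$.
\end{itemize}
It suffices to show that $\Vdash^*$ is in $\C$. For then, by induction, a generic filter makes $\varphi$ true if and only if it contains some $r\Vdash^*\varphi$. Hence $r$ forces $\varphi$ if and only if $r\Vdash^*\neg\neg\varphi$. Applying this to the sentences $\chi_{\sigma,\tau}$ from Lemma \ref{preserve}, we are done by Fact \ref{fact}(2).

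Define $\Vdash^\gamma$ by the same clauses, with $r$ and $r'$ restricted to $\Sb\cap C_\gamma$. This is a recursion with set values, so $\langle\Vdash^\gamma\mid\gamma\in\On\rangle\in\C$. Let $K_\xi$ be the collection of $\gamma$ such that $\Vdash^\gamma$ and $\Vdash^*$ agree on all conditions in $C_\gamma$ and all sentences in $C_\gamma$ of depth less than $\xi$. Induction on sentences shows that $\gamma\in K_\xi$ if and only if the following holds.
\begin{itemize}
\item[$(*)_{\gamma,\xi}$] Whenever $r,\neg\varphi\in C_\gamma$, the depth of $\neg\varphi$ is less than $\xi$, and some $r'\le r$ satisfies $r'\Vdash^*\varphi$, there is such an $r'$ in $C_\gamma$.
\end{itemize}
In particular, $K_\xi$ is closed. Let $A\in\C$ consist of the triples $\langle\eta,\gamma,\delta\rangle$ with $\gamma<\delta$ such that $\Vdash^\gamma$ and $\Vdash^\delta$ agree on all conditions in $C_\gamma$ and all sentences in $C_\gamma$ of depth at most $\eta$. Let $\langle Z_\xi\mid\xi\in\On\rangle\in\C$ be given by Lemma \ref{recursion}.

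\begin{claim*}
For every $\xi$, $K_\xi$ is unbounded and equal to $Z_\xi$.
\end{claim*}

\begin{proof}
We use induction on $\xi$. Clearly $K_0=Z_0=\On$. At a limit $\xi$, both classes are the intersection of $\langle Z_\eta\mid\eta<\xi\rangle$. This is a sequence in $\C$ of closed unbounded classes, so its intersection is unbounded.

Assume the claim for $\xi$. For $\varphi$ of depth less than $\xi$, we have $r\Vdash^*\varphi$ if and only if $r\Vdash^\gamma\varphi$ for some $\gamma\in Z_\xi$ with $r,\varphi\in C_\gamma$. So this part of $\Vdash^*$ is in $\C$. It is the only part mentioned in $(*)_{\gamma,\xi+1}$. Using Collection and closing off in $\omega$ steps, we find that $K_{\xi+1}$ is unbounded.

If $\gamma\in Z_{\xi+1}$, choose $\delta>\gamma$ in $K_{\xi+1}\subseteq Z_\xi$. Then $\langle\xi,\gamma,\delta\rangle\in A$, and so $\gamma\in K_{\xi+1}$. Conversely, let $\gamma\in K_{\xi+1}$, and let $\delta>\gamma$ be in $Z_\xi=K_\xi$. We need that $\Vdash^\delta$ agrees with $\Vdash^*$ on conditions $r\in C_\gamma$ and sentences in $C_\gamma$ of depth at most $\xi$. For atoms and disjunctions, this holds because $\delta\in K_\xi$. For negations, $\delta\in K_\xi$ shows that $r\Vdash^\delta\neg\varphi$ if and only if no $r'\le r$ in $C_\delta$ satisfies $r'\Vdash^*\varphi$. By $(*)_{\gamma,\xi+1}$, this is equivalent to $r\Vdash^*\neg\varphi$. Hence $\langle\xi,\gamma,\delta\rangle\in A$, and so $\gamma\in Z_{\xi+1}$.
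\end{proof}

Thus $r\Vdash^*\varphi$ if and only if $r\Vdash^\gamma\varphi$ for some $\xi$ above the depth of $\varphi$ and some $\gamma\in Z_\xi$ with $r,\varphi\in C_\gamma$. So $\Vdash^*$ is in $\C$.
\end{proof}

\section{Models without a hierarchy}\label{sec:counter}

We now prove Theorem \ref{counter}. The ground model is a directed union of Cohen extensions. Models of $\ZFC^-$ of this kind are due to Zarach \cite{Zarach}; see also \cite{GHJ} and \cite{GM}.

Let $W$ be a countable transitive model of $\ZFC+\mathsf V=\mathsf L$, and let $W^*$ be obtained from it by adding $\omega_1$ Cohen reals. Let $\RR=\mathcal P(\omega)^{W^*}$, $N=\mathsf L(\RR)^{W^*}$ and
\[
M=\bigcup_{r\in\RR}W[r].
\]
Let $\C$ consist of the subsets of $M$ that are definable over $N$ with parameters. Each of them is definable from ordinals and a real. Note that $\RR$ is not a subset of any element of $M$. We use two standard facts about Cohen forcing, for arbitrary $r\in\RR$.
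\begin{enumerate}[label=(C\arabic*),leftmargin=2.5pc]
\item $W^*=W[r][\vec y]$ for some $\vec y=\langle y_\xi\mid\xi<\omega_1\rangle$ that is $\mathrm{Add}(\omega,\omega_1)$-generic over $W[r]$. We call $\vec y$ a \emph{complement} of $W[r]$. Every finite sequence from $\RR$ of mutually Cohen generic reals over $W[r]$ is an initial segment of a complement. Every element of $\RR$ lies in $W[r][y_0]$ for some complement $\vec y$.
\item Every statement about elements of $W[r]$ and finitely many of the sets $\RR\cap W[r][y_0,\dots,y_k]$ is decided over $W[r]$ by the empty condition. Its truth in $W^*$ therefore does not depend on the complement. This holds because changing finitely many bits of $\vec y$ does not change these sets.
\end{enumerate}

\begin{lemma}
$\MM=\langle M,\C\rangle$ is a model of $\GB^-$ in which every set is wellorderable, and $\C$ contains no truth predicate for $M$.
\end{lemma}

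\begin{proof}
As $M$ is a directed union of transitive models of $\ZFC$ and is definable over $N$, only Separation and Collection need to be checked. Let $X\in\C$ be definable from ordinals and $r$, and let $a\in W[r]$. By (C2), $X\cap W[s]$ is definable over $W[s]$ whenever $r\in W[s]$. In particular, $X\cap a\in M$.

Suppose that for each $x\in a$ there is $y$ with $\langle x,y\rangle\in X$. By (C1), for each $x\in a$ there is a complement $\vec y$ of $W[r]$ such that $W[r][y_0]$ contains such a witness. By (C2), this is then true of every complement. Fixing one complement, we may apply Collection in $W[r][y_0]$.

A truth predicate for $M$ in $\C$ would yield one for $W=\mathsf L^M$ that is definable over $W^*$. Being the unique solution of Tarski's recursion, it would be definable without parameters. By (C2) it would be definable over $W$, contradicting Tarski's theorem.
\end{proof}

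Suppose that a notion of class forcing $\QQ$ for $\MM$ is an element of $N$. Its subclasses in $\C$ are exactly its subsets in $N$, so genericity over $\MM$ and over $N$ coincide. The forcing relation for equality over $\MM$ is then a restriction of that over $N$, and $\QQ$ satisfies the forcing theorem by Fact \ref{fact}(2). For generic $H$, we have $M[H]\subseteq N[H]$, and every class in $\C[H]$ is definable over $N[H]$ from $H$, $\RR$ and elements of $M$.

\begin{proof}[Proof of Theorem \ref{counter}\textup{(a)}]
Work in $N$. Let $\Sb=\RR^{<\omega}$, ordered by end extension, and let $\BB\supseteq\Sb$ be its Boolean completion. Let $\BB_0$ be the subalgebra of ordinal definable elements of $\BB$. Let $\PP$ be the suborder $\Sb\cup(\BB_0\setminus\{0\})$ of $\BB$, with the elements outside $\Sb$ replaced by infinite ordinals along an ordinal definable injection. Then $\PP\in\C\cap N$ is a notion of class forcing. The copy $\Ab$ of $\BB_0\setminus\{0\}$ in $\PP$ is hereditarily ordinal definable, so $\Ab\in W$ by (C2).

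Let $G$ be generic. It determines a surjection $g\colon\omega\to\RR$. A set meeting $G\cap\{s\in\Sb\mid n\in\dom s\}$ for every $n$ has all of $\RR$ in its transitive closure. So $G$ is not $\omega$-bounded, and $\PP$ is not pretame.

Let $z=\{\langle n,m\rangle\mid m\in g(n)\}$. The model $\mathsf L[z]$ of $N[G]$ contains $\RR$ and $g$, and so equals $N[G]$. In particular, $N[G]\models\ZFC$. As in Vop\v enka's theorem, $K=G\cap\Ab$ is $\Ab$-generic over $W$. Indeed, the supremum in $\BB$ of a dense subset of $\Ab$ from $W$ is ordinal definable, and so must be $\one$. The Boolean values of the statements $m\in g(n)$ are uniformly ordinal definable, so $z\in W[K]$. Every $\Ab$-name in $W$ is a $\PP$-name in $M$. Therefore
\[
N[G]\subseteq W[K]\subseteq M[G]\subseteq N[G].
\]
So $M[G]\models\ZFC$, and all classes in $\C[G]$ are definable over $M[G]$. Class comprehension in $\MM[G]$ follows from the forcing theorem, since $\{\langle\sigma,p\rangle\mid p\Vdash\psi(\sigma)\}$ names the class defined by $\psi$. Hence $\MM[G]\models\GB$, which gives properties (1)--(3).

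Let $\QQ$ be a dense extension of $\PP$. The map $q\mapsto\{p\in\PP\mid p\le q\}$ is injective, so $\QQ\in N$. Thus $\QQ$ satisfies the forcing theorem, and $M[H]\subseteq N[H]=N[G]=M[G]$. This gives (7) and (4). Every set of ordinals in $M[H]=W[K]$ has a nice $\Ab$-name in $W$, and this is a nice $\QQ$-name. This gives (6). Finally, (5) follows because each set in $M$ is in bijection with an ordinal in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}\textup{(b)}]
Let $\PP$ consist of the finite sequences
\[
p=\langle\RR\cap W[z_0,\dots,z_j]\mid j<n\rangle,
\]
where $z_0,\dots,z_{n-1}\in\RR$ are mutually Cohen generic over $W$, ordered by end extension. This is a tree in which every node splits, so it is separative. It is definable without parameters and belongs to $\C\cap N$, so it satisfies the forcing theorem. The model $W_p=W[z_0,\dots,z_{n-1}]$ depends only on $p$, and $p\in W_p$. By (C1), for each $x\in M$ the conditions $p$ with $x\in W_p$ are dense.

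\begin{claim*}
Over $N$, each $p\in\PP$ decides every statement about $\dot G$, $\RR$ and elements of $W_p$.
\end{claim*}

\begin{proof}
Otherwise there are $q,q'\le p$ that decide some such statement in opposite ways. We may assume that they have the same length. By (C1), each has the form $p^\frown\langle\RR\cap W_p[y_0,\dots,y_j]\mid j<k\rangle$ for some complement $\vec y$ of $W_p$. By (C2), $q$ and $q'$ force the same statements of this kind, a contradiction.
\end{proof}

Let $G$ be generic, let $a\in M$, and let $x\subseteq a$ be defined over $N[G]$ by a formula $\psi$ whose parameters are $G$, $\RR$ and elements of $M$. Choose $p\in G$ such that $W_p$ contains $a$ and those elements of $M$. By the claim, $x=\{y\in a\mid p\Vdash\psi(\check y)\}$, which is in $M$ by Separation in $\MM$. In particular, $G\cap a\in M$ for all $a\in M$. So every name can be evaluated in $M$, and $M[G]=M$. It follows that $\MM[G]$ satisfies Separation. However, $\bigcup G\in\C[G]$ is a function on $\omega$ whose range has union $\RR\notin M$. So Replacement fails.
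\end{proof}

\section{Open questions}

Both forcings in Section \ref{sec:counter} satisfy the forcing theorem. Our results therefore leave the following open for models without a hierarchy.

\begin{question}
Over a countable transitive model of $\GB^-$, does preservation of Separation imply the forcing theorem? Does the extension maximality principle imply it?
\end{question}

The proof of Theorem \ref{nice} shows that densely nice forcings are pretame if $\MM$ has a hierarchy and all its sets are wellorderable. For the converse, we used a global wellorder to obtain antichains. That direction is stated under the axiom of choice alone in \cite[Example 6.4]{HKS}. We have not relied on this, since a maximal antichain within a predense set need not be predense.

\begin{question}
Is every pretame notion of class forcing over a countable transitive model of $\ZFC$ nice?
\end{question}

\end{document}
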